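\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Loc}{Loc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
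\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ol}{\overline}

\title[Every entangled state is nonlocal in a network]{Every entangled state is nonlocal in a network: no-signalling rigidity and polynomial Bell inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper proves that every entangled bipartite quantum state violates a Bell inequality in one fixed network, with no assumption on the devices beyond no-signalling. Each half of a single copy of the state is distributed to three receivers. The inequality holds whenever the source is classical, even if each group of receivers shares an arbitrary no-signalling box. A statement of this kind was previously known for devices that obey quantum theory. The proof rests on a device-independent counterpart of Gleason's theorem: there is a three-party Bell test in which no-signalling and finitely many perfect correlations force the statistics to encode a quantum state, to any prescribed accuracy. As a consequence, every polynomial entanglement criterion for a network turns into a polynomial Bell inequality of the same degree. It also follows that steering coincides with one-sided broadcast nonlocality, and that every entangled bipartite state is a source of a fully network nonlocal correlation. The construction combines quantum secret sharing, magic states and exponential sums over the field with three elements.
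\end{abstract}

\maketitle

\section{Introduction}

This paper determines which quantum states can violate a Bell inequality once their subsystems are distributed through a network. Klep, Magron, Vol\v{c}i\v{c} and Wang \cite{KMVW} developed state polynomials in order to bound the quantum violations of a given polynomial Bell inequality. Complete hierarchies for such bounds are now available on all tree networks \cite{XKR}. We address the converse question, in which the state is given and the inequality is sought. Is entanglement always enough for a violation?

In the standard Bell scenario the answer is yes for pure states \cite{Gis} and no for mixed states \cite{Wer,Bar}. Several extensions of the scenario narrow this gap. Local filters reveal the nonlocality of some Bell local states \cite{Pop}, but not of all entangled ones \cite{HQBVB}. Joint measurements on many copies \cite{Pal} reveal the nonlocality of all distillable states \cite{Dist}, which leaves out bound entangled states.

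The schemes known to detect \emph{all} entangled states assume quantum theory for part of the apparatus. Buscemi \cite{Bus} supplies the parties with trusted quantum inputs. Bowles, \v{S}upi\'c, Cavalcanti and Ac\'in \cite{BSCA} replace these inputs by self-tested auxiliary sources, and self-testing presupposes a Hilbert space description of the devices. Bell's theorem needs no such hypothesis.

A setting free of this hypothesis was introduced by Bowles, Hirsch and Cavalcanti \cite{BHC}. In their \emph{broadcast scenario}, each party passes its system through a channel whose outputs go to several separated receivers. The channel can itself create entanglement, so the competing model must allow nonlocality within each group of receivers. It allows the most that is possible without communication: the source emits a classical variable, and each group responds with an arbitrary no-signalling box. Violations of this model were found for particular families of Bell local states \cite{BHC,BHLQB}. The closest result to ours is due to Sekatski and Pauwels \cite{SP}. They showed that every entangled state is detected with two receivers per side, provided that the boxes in the competing model are quantum. To our knowledge, the question for the no-signalling model has remained open for any number of receivers.

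\subsection*{Contributions and main results}

A \emph{test} on $\C^d$ consists of a channel from $\C^d$ to three receivers and finitely many measurements for each receiver. It maps a state $\sigma$ to a three-party no-signalling box $q_\sigma$. Applying one test to each half of a bipartite state $\rho$ gives a six-party behavior $p_\rho$. Precise definitions are in Section \ref{sec:prelim}. Our first result closes the gap between entanglement and nonlocality.

\begin{thmA}[Corollary \ref{c:gisin}]\label{t:A}
A state $\rho$ on $\C^{d_1}\otimes\C^{d_2}$ is entangled if and only if there are tests for which $p_\rho$ is not of the form
$$\int q_1(\lambda)\otimes q_2(\lambda)\,d\mu(\lambda),$$
where $\mu$ is a probability measure and $q_1(\lambda),q_2(\lambda)$ are arbitrary three-party no-signalling boxes. In that case $p_\rho$ violates a linear Bell inequality valid for all behaviors of this form.
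\end{thmA}

The obstacle is that a hidden box $q_1(\lambda)$ need not come from any state. The next theorem removes it. Write
$$\Delta_\ve(X)=(1-\ve)X+\ve\tr(X)\,I/d$$
for the depolarizing channel on $d\times d$ matrices.

\begin{thmA}[Theorem \ref{t:rigid}]\label{t:B}
For every $d\in\N$ and $\ve\in(0,1)$ there are a test on $\C^d$ and a linear map $R$ from boxes to hermitian $d\times d$ matrices such that
\begin{enumerate}[\rm (a)]
\item $R(q_\sigma)=\Delta_\ve(\sigma)$ for every state $\sigma$;
\item $R(q)\succeq0$ and $\tr R(q)\ge1$ for every no-signalling box $q$.
\end{enumerate}
\end{thmA}

In particular, suppose that $q_\sigma$ is written as a mixture of no-signalling boxes. Then $R$ maps these boxes to density matrices that average to $\Delta_\ve(\sigma)$. Gleason's theorem \cite{Gle} obtains a density matrix from the hypothesis of noncontextuality. Here that hypothesis is replaced by no-signalling and observable statistics.

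Theorem \ref{t:B} also applies to networks with several independent sources. There the classically generated states form a nonconvex set, so nonlinear criteria are needed. A polynomial in the entries of a density matrix is a state polynomial in the sense of \cite{KMVW}, evaluated at a fixed tuple of matrices. All such criteria can be made independent of quantum theory.

\begin{thmA}[Theorem \ref{t:transfer}]\label{t:C}
Let $f$ be a nonconstant polynomial that is nonnegative on the states generated by classical sources in a given network, and let $\eta>0$. Then there are tests and a polynomial Bell inequality $F\ge0$ with $\deg F\le\deg f$, valid for classical sources and arbitrary no-signalling receivers, such that $|F(p_\rho)-f(\rho)|\le\eta$ for every state $\rho$.
\end{thmA}

Section \ref{sec:bell} gives two further consequences. If only one party broadcasts, then the detectable states are exactly the steerable ones (Corollary \ref{c:steer}). Moreover, broadcast behaviors determine when one state can be converted into another by local positive maps and shared randomness (Theorem \ref{t:convert}), which is a counterpart of Buscemi's theorem with classical inputs. Section \ref{sec:tree} dispenses with the broadcasting channels. It works in an ordinary network with bipartite sources and uses the notion of full network nonlocality from \cite{PGT}.

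\begin{thmA}[Theorem \ref{t:tree}]\label{t:D}
There is a tree network with eight parties in which every entangled bipartite state, placed on the central edge, produces a fully network nonlocal correlation. The other six sources emit maximally entangled states.
\end{thmA}

The proof of Theorem \ref{t:B} has two steps. In Section \ref{sec:code} we encode the system in the three-qutrit secret sharing code of Cleve, Gottesman and Lo \cite{CGL}. Any two receivers can then read off a logical Weyl observable, so the input of the third cannot affect its distribution. This forces a no-signalling box to define a point in the $\Lambda$ polytope of Zurel, Okay, Raussendorf and Heimendahl \cite{ZOR,ZORH}, which contains many indefinite matrices. In Section \ref{sec:magic} we exclude those by encoding a magic state together with the system. The magic state is certified solely through events of probability zero.

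Several ingredients have precedents. Perfect correlations between two parties are a classical means of enforcing noncontextuality \cite{HR,BS}. Chained inequalities constrain no-signalling extensions of measurements on entangled pure states \cite{BKP,CR}. Codes have been used to distribute a state among quantum provers \cite{FV,Ji}. Twirling of magic states comes from \cite{BK}, and the description of amplitudes by cubic exponential sums is familiar from quantum circuits, see \cite{Mon}. What is new is their combination into a rigidity theorem for an unknown state that is sound against all no-signalling boxes.

We use one more receiver per side than \cite{SP}, and we do not know whether two suffice in the no-signalling model. Our tests are very large, and we give no useful bound on their noise tolerance, although it is positive.

\section{Preliminaries}\label{sec:prelim}

We write $\Herm_d$ for the real space of hermitian $d\times d$ matrices. A \emph{state} is a density matrix. The trace norm and the Hilbert-Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

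\subsection{No-signalling boxes and tests}

Fix finitely many receivers, each with a finite set of inputs and a finite set of outputs for each input. A \emph{box} is a real array $q(a_1,a_2,\dots|x_1,x_2,\dots)$ that is a probability distribution on the outputs for each choice of inputs. It is \emph{no-signalling} if, for each $j$, the sum over $a_j$ does not depend on $x_j$. The no-signalling boxes form a polytope. Linear maps on boxes are understood to be defined on the space of all real arrays. Let $\nu(q)$ be the sum of the entries of $q$ at one fixed choice of inputs. Thus $\nu$ is linear and equals $1$ on boxes.

\begin{definition}
A \emph{test} $T$ on $\C^d$ consists of a quantum channel $\Phi$ from $\C^d$ to a product $\cK_1\otimes\cK_2\otimes\cK_3$ of finite-dimensional Hilbert spaces, and finitely many measurements $(M^j_{a|x})_a$ on each $\cK_j$. For $\sigma\in\Herm_d$ let
$$q_\sigma(a_1,a_2,a_3|x_1,x_2,x_3)=\tr\Big(\Phi(\sigma)\,M^1_{a_1|x_1}\otimes M^2_{a_2|x_2}\otimes M^3_{a_3|x_3}\Big).$$
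The polytope of all no-signalling boxes with the inputs and outputs of $T$ is denoted by $\NS(T)$.
\end{definition}

The map $\sigma\mapsto q_\sigma$ is linear and sends states into $\NS(T)$.

\subsection{Network scenarios}

A \emph{network} $\cN$ has parties $m=1,\dots,N$ and finitely many sources $s$, each connected to some of the parties. Classical sources emit independent random variables $\lambda_s$. Let $\mu$ be their joint law, and let $\lambda_{(m)}$ be the tuple of variables received by party $m$.

Fix dimensions $d_1,\dots,d_N$. We denote by $\Sep(\cN)$ the closure of the set of states
\begin{equation}\label{e:sep}
\int \sigma_1(\lambda_{(1)})\otimes\cdots\otimes\sigma_N(\lambda_{(N)})\,d\mu(\lambda),
\end{equation}
where the laws of the $\lambda_s$ are arbitrary and $\sigma_m$ is a measurable function with values in the states on $\C^{d_m}$.

Now let party $m$ apply a test $T_m$. The tensor product of the maps $\sigma\mapsto q_\sigma$ sends a state $\rho$ on $\bigotimes_m\C^{d_m}$ to a box $p_\rho$ with $3N$ receivers, which we call its \emph{behavior}. We denote by $\Loc(\cN)$ the closure of the set of boxes
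\begin{equation}\label{e:loc}
\int q_1(\lambda_{(1)})\otimes\cdots\otimes q_N(\lambda_{(N)})\,d\mu(\lambda),
\end{equation}
where $q_m$ is a measurable function with values in $\NS(T_m)$. Elements of $\Loc(\cN)$ are called \emph{broadcast local}. A \emph{polynomial Bell inequality} is an inequality $F\ge0$ valid on $\Loc(\cN)$, where $F$ is a real polynomial in the entries of a box. Taking $q_m=q_{\sigma_m}$ shows that
\begin{equation}\label{e:easy}
\rho\in\Sep(\cN)\quad\Longrightarrow\quad p_\rho\in\Loc(\cN).
\end{equation}

If a single source is connected to all parties, then both sets are convex hulls of compact sets and the closures are unnecessary. In this case $\Sep(\cN)$ is the set of fully separable states, and $\Loc(\cN)$ is the no-signalling model of \cite{BHC}.

\subsection{Weyl operators and stabilizer vectors}

Let $\F$ be the field with three elements and $\omega=e^{2\pi i/3}$. Let $\cH_n$ be the Hilbert space with orthonormal basis $\ket{y}$ for $y\in\F^n$, so that $\cH_{k+r}=\cH_k\otimes\cH_r$. For $u=(\xi,t)\in\F^n\times\F^n=\F^{2n}$ define the unitary
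$$W(u)\ket{y}=\omega^{\xi\cdot(y-t)}\ket{y+t}.$$
With the symplectic form $[u,u']=\xi'\cdot t-\xi\cdot t'$ we have
$$W(u)W(u')=\omega^{[u,u']}W(u+u'),\qquad W(u)^*=W(-u).$$
Also $\tr W(u)=0$ for $u\ne0$, so the $W(u)$ form an orthogonal basis of the operators on $\cH_n$.

A \emph{Lagrangian} is an $n$-dimensional subspace $L\subseteq\F^{2n}$ on which the form vanishes. Every $u$ lies in some Lagrangian. The restriction of $W$ to $L$ is a group representation. Hence, for $a$ in the dual space $L^*$, the operators
\begin{equation}\label{e:proj}
\Pi_{L,a}=3^{-n}\sum_{u\in L}\omega^{-a(u)}W(u)
\end{equation}
are projections of rank one that sum to $I$, and
\begin{equation}\label{e:spec}
W(u)=\sum_{a\in L^*}\omega^{a(u)}\Pi_{L,a}\qquad\text{for }u\in L.
\end{equation}
In particular, the $\Pi_{L,a}$ span all operators on $\cH_n$. A nonzero vector in the range of some $\Pi_{L,a}$ is a \emph{stabilizer vector}. We use the following standard description \cite{HDD}; see also \cite{Gro}.

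\begin{lemma}\label{l:stab}
The stabilizer vectors in $\cH_n$ are exactly the nonzero multiples of the vectors $\sum_{y\in A}\omega^{Q(y)}\ket{y}$, where $A\subseteq\F^n$ is a nonempty affine subspace and $Q$ is a polynomial over $\F$ of degree at most $2$.
\end{lemma}

\section{Noncontextuality from secret sharing}\label{sec:code}

In this section we attach an operator of trace one to every no-signalling box that passes a parity check. The encoding is $n$ copies of the code from \cite{CGL}, namely the isometry
$$E\colon\cH_n\to\cH_n^{\otimes3},\qquad E\ket{y}=3^{-n/2}\sum_{z\in\F^n}\ket{z}\otimes\ket{z+y}\otimes\ket{z+2y}.$$
A bar denotes entrywise complex conjugation.

\begin{lemma}\label{l:code}
For every $u\in\F^{2n}$,
$$\ol{W}(u)^{\otimes3}E=E,\qquad \big(\ol{W}(u)\otimes\ol{W}(-u)\otimes I\big)E=E\,W(u).$$
\end{lemma}

\begin{proof}
Let $u=(\xi,t)$, and consider the summand of $E\ket{y}$ indexed by $z$. The first operator replaces $z$ by $z+t$ and multiplies by $\omega^{-\xi\cdot(3z+3y-3t)}=1$. The second operator maps the summand to
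$$\omega^{-\xi\cdot(z-t)+\xi\cdot(z+y+t)}\ket{z+t}\otimes\ket{z+y-t}\otimes\ket{z+2y}.$$
The phase equals $\omega^{\xi\cdot(y-t)}$, and the basis vector is the summand of $E\ket{y+t}$ indexed by $z+t$.
\end{proof}

The \emph{Weyl test} on $\cH_n$ applies $E$ and gives one tensor factor to each receiver. Receiver $j$ takes a Lagrangian $L_j$ as input, performs the measurement $(\ol{\Pi}_{L_j,a})_{a}$, and outputs the result $a_j\in L_j^*$.

\begin{definition}
A box for the Weyl test is \emph{consistent} if, for all inputs $L_1,L_2,L_3$ and all $u\in L_1\cap L_2\cap L_3$, the equation
\begin{equation}\label{e:parity}
a_1(u)+a_2(u)+a_3(u)=0
\end{equation}
holds with probability one.
\end{definition}

For each $u$ fix a Lagrangian $L_u$ containing $u$, with $L_{-u}=L_u$. Given an array $q$, set
\begin{equation}\label{e:Y}
\begin{split}
\widehat q(u)&=\sum_{a_1,a_2,a_3}\omega^{a_2(u)-a_1(u)}\,q(a_1,a_2,a_3|L_u,L_u,L_u),\\
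Y(q)&=3^{-n}\sum_{u\in\F^{2n}}\widehat q(u)\,W(-u).
\end{split}
\end{equation}
The operator $Y(q)$ is hermitian, depends linearly on $q$, and satisfies $\tr(Y(q)W(u))=\widehat q(u)$. If $q$ is a box, then $\tr Y(q)=\widehat q(0)=1$.

\begin{proposition}\label{p:quasi}
In the Weyl test the following statements hold.
\begin{enumerate}[\rm (1)]
\item For every state $\theta$ on $\cH_n$, the box $q_\theta$ is consistent and $Y(q_\theta)=\theta$.
\item Let $q$ be a consistent no-signalling box. For every Lagrangian $L$ and every $a\in L^*$,
\begin{equation}\label{e:born}
\tr\big(Y(q)\Pi_{L,a}\big)=\sum_{a_2-a_1=a}q(a_1,a_2,a_3|L,L,L).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Conjugating \eqref{e:spec} gives $\ol W(u)=\sum_a\omega^{-a(u)}\ol\Pi_{L,a}$ for $u\in L$. If $u$ lies in all three inputs, the first identity of Lemma \ref{l:code} shows that $\omega^{-a_1(u)-a_2(u)-a_3(u)}$ has expectation $1$. Thus \eqref{e:parity} holds with probability one. The second identity gives $\widehat{q_\theta}(u)=\tr(\theta W(u))$, whence $Y(q_\theta)=\theta$.

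(2) Fix $u$, and consider only triples of inputs that all contain $u$. Since the characteristic is $3$, equation \eqref{e:parity} implies that with probability one
$$a_2(u)-a_1(u)=a_3(u)-a_2(u)=a_1(u)-a_3(u).$$
The common value can therefore be computed from the outputs of any two receivers. By no-signalling, its distribution does not change when the input of one receiver is replaced by another Lagrangian containing $u$. Three such replacements lead from $(L_u,L_u,L_u)$ to $(L,L,L)$, for any $L\ni u$. Consequently
$$\widehat q(u)=\sum_{a_1,a_2,a_3}\omega^{a_2(u)-a_1(u)}\,q(a_1,a_2,a_3|L,L,L)\qquad\text{for all }u\in L.$$
By \eqref{e:proj}, the left side of \eqref{e:born} is $3^{-n}\sum_{u\in L}\omega^{-a(u)}\widehat q(u)$. Orthogonality of the characters of $L$ finishes the proof.
\end{proof}

\section{Rigidity against no-signalling boxes}\label{sec:magic}

By Proposition \ref{p:quasi}, the quadratic form of $Y(q)$ is nonnegative on stabilizer vectors. We now append an ancilla $\tau\in\cH_r$ to a system $\cH_k$, so as to obtain nonnegativity on any prescribed finite set of vectors over $\Z[\omega]$. The partial trace over $\cH_r$ is denoted by $\tr_2$.

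\subsection{Cubic ancillas}

A \emph{cubic vector} is a unit vector
$$\tau=3^{-r/2}\sum_{y\in\F^r}\omega^{c(y)}\ket{y},$$
where $c$ is a polynomial over $\F$ of degree at most $3$.

\begin{definition}
A hermitian operator $Y$ on $\cH_k\otimes\cH_r$ is \emph{$\tau$-admissible} if $\zeta^*Y\zeta\ge0$ for every stabilizer vector $\zeta$, with equality whenever $\zeta$ is orthogonal to $\cH_k\otimes\tau$.
\end{definition}

A positive semidefinite $\tau$-admissible operator would be a product with $\tau\tau^*$. For indefinite $Y$ we cannot expect this. The next proposition shows that we may nevertheless replace $Y$ by the product.

\begin{proposition}\label{p:twirl}
Let $\tau$ be a cubic vector, let $Y$ be $\tau$-admissible, and put $X=\tr_2Y$. Then $\zeta^*(X\otimes\tau\tau^*)\zeta\ge0$ for every stabilizer vector $\zeta$.
\end{proposition}

\begin{proof}
For $t\in\F^r$ define a unitary on $\cH_r$ by
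$$G_t\ket{y}=\omega^{c(y+t)-c(y)}\ket{y+t}.$$
The vectors $\tau_\chi=3^{-r/2}\sum_y\omega^{c(y)-\chi\cdot y}\ket{y}$ for $\chi\in\F^r$ form an orthonormal basis, with $\tau_0=\tau$ and $G_t\tau_\chi=\omega^{\chi\cdot t}\tau_\chi$. Hence the projections $P_\chi=\tau_\chi\tau_\chi^*$ satisfy
\begin{equation}\label{e:fourier}
P_\chi=3^{-r}\sum_t\omega^{-\chi\cdot t}G_t.
\end{equation}

We claim that
\begin{equation}\label{e:claim}
\tr_2\big(Y(I\otimes G_t)\big)=X\qquad\text{for all }t\in\F^r.
\end{equation}
This is clear for $t=0$, so let $t\ne0$. Partition $\F^r$ into affine lines $\ell=y_\ell+\F t$, and for $j\in\F$ let
$$\phi_{\ell,j}=3^{-1/2}\sum_{h\in\F}\omega^{c(y_\ell+ht)-jh}\ket{y_\ell+ht}.$$
These vectors form an orthonormal basis of $\cH_r$, and $G_t\phi_{\ell,j}=\omega^j\phi_{\ell,j}$. Every function $\F\to\F$ is a polynomial of degree at most $2$, and the parameter $h$ is an affine function on $\ell$. So each $\phi_{\ell,j}$ is a stabilizer vector by Lemma \ref{l:stab}.

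Suppose $j\neq0$. Then $\phi_{\ell,j}$ is orthogonal to $\tau$, because their eigenvalues under $G_t$ differ. For every stabilizer vector $\psi\in\cH_k$, the vector $\psi\otimes\phi_{\ell,j}$ is a stabilizer vector orthogonal to $\cH_k\otimes\tau$. By admissibility, the quadratic form of $Y$ vanishes on it. The operators $\psi\psi^*$ span all operators on $\cH_k$, so
$$\tr_2\big(Y(I\otimes\phi_{\ell,j}\phi_{\ell,j}^*)\big)=0\qquad\text{for }j\ne0.$$
Since $G_t-I=\sum_{\ell}\sum_{j\neq0}(\omega^j-1)\phi_{\ell,j}\phi_{\ell,j}^*$, the claim follows.

By \eqref{e:fourier} and \eqref{e:claim}, the operator $\tr_2(Y(I\otimes P_\chi))$ equals $X$ for $\chi=0$ and vanishes otherwise. As $P_\chi$ has rank one, we obtain
\begin{equation}\label{e:twirl}
3^{-r}\sum_t(I\otimes G_t)^*\,Y\,(I\otimes G_t)=\sum_\chi(I\otimes P_\chi)Y(I\otimes P_\chi)=X\otimes\tau\tau^*.
\end{equation}
Finally, $c(y+t)-c(y)$ has degree at most $2$ in $y$. By Lemma \ref{l:stab}, the operator $I\otimes G_t$ maps stabilizer vectors to stabilizer vectors. Each summand on the left of \eqref{e:twirl} is therefore nonnegative on stabilizer vectors.
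\end{proof}

\subsection{Exponential sums}

Cubic vectors can store arbitrary data over $\Z[\omega]$.

\begin{lemma}\label{l:cubic}
For every function $v\colon\F^e\to\Z[\omega]$ there are $b\in\N$, $\kappa>0$ and a polynomial $g$ of degree at most $3$ on $\F^e\times\F^b$ such that
\begin{equation}\label{e:sum}
\sum_{z\in\F^b}\omega^{g(x,z)}=\kappa\,v(x)\qquad\text{for all }x\in\F^e.
\end{equation}
\end{lemma}

\begin{proof}
We first ignore the degree bound. Write $v(x)=\alpha+\beta\omega$ with integers $\alpha,\beta$ depending on $x$. Choose $b$ so large that, for all $x$, the integers
$$n_0=3^{b-1}+2\alpha-\beta,\qquad n_1=3^{b-1}-\alpha+2\beta,\qquad n_2=3^{b-1}-\alpha-\beta$$
are nonnegative. They sum to $3^b$, and $n_0+n_1\omega+n_2\omega^2=3v(x)$. Let $g(x,\cdot)$ be any function on $\F^b$ that takes the value $j$ exactly $n_j$ times. Then \eqref{e:sum} holds with $\kappa=3$, and $g$ is a polynomial because $\F$ is finite.

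Now suppose that $g$ has a term $w_1w_2g_0$ of degree at least $4$, where $w_1,w_2$ are variables, possibly equal. Introduce new summation variables $z',z''$, and replace this term by
$$z'g_0+z''(z'-w_1w_2).$$
Summation over $z''$ forces $z'=w_1w_2$ and contributes a factor $3$. So \eqref{e:sum} remains true with $3\kappa$ in place of $\kappa$. The replacement lowers the degree of one term by one and adds only terms of degree at most $3$. After finitely many replacements, $\deg g\le3$.
\end{proof}

\begin{proposition}\label{p:positive}
Let $V\subseteq\cH_k$ be a finite nonempty set of vectors with coordinates in $\Z[\omega]$. There is a cubic vector $\tau$ such that every $\tau$-admissible operator $Y$ satisfies
$$v^*(\tr_2Y)v\ge0\qquad\text{for all }v\in V.$$
\end{proposition}

\begin{proof}
Allowing repetitions, list $V$ as $(v_i)_{i\in\F^{k'}}$ for some $k'$, and write $v_i=\sum_xv_i(x)\ket{x}$. Lemma \ref{l:cubic} gives a polynomial $g$ of degree at most $3$ with
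$$\sum_{z\in\F^b}\omega^{g(x,i,z)}=\kappa\,v_i(x).$$
Let $r=k+k'+b$, and let $\tau\in\cH_r$ be the cubic vector of $c=-g$. By Lemma \ref{l:stab},
$$\zeta_i=\sum_{x\in\F^k}\sum_{z\in\F^b}\ket{x}\otimes\ket{x,i,z}$$
is a stabilizer vector, and $(I\otimes\tau^*)\zeta_i=3^{-r/2}\kappa\,v_i$. With $X=\tr_2Y$, Proposition \ref{p:twirl} yields
\[0\le\zeta_i^*(X\otimes\tau\tau^*)\zeta_i=3^{-r}\kappa^2\,v_i^*Xv_i.\qedhere\]
\end{proof}

\subsection{The rigidity theorem}

It remains to pass from finitely many vectors to positive semidefiniteness, and to penalize boxes that produce impossible events.

\begin{lemma}\label{l:net}
For $D\in\N$ and $\ve\in(0,1)$ there is a finite nonempty set $V\subseteq\Z[\omega]^D$ with the following property. If $X\in\Herm_D$ has trace one and $v^*Xv\ge0$ for all $v\in V$, then $\Delta_\ve(X)\succeq0$.
\end{lemma}

\begin{proof}
Let $\delta=\ve/(2D)$. The field $\mathbb{Q}(\omega)$ is dense in $\C$. By compactness, there is a finite set $V\subseteq\Z[\omega]^D\setminus\{0\}$ such that every rank-one projection is within $\delta$, in trace norm, of the projection onto some $v\in V$. For $X$ as in the statement, all eigenvalues are then at least $-\delta\|X\|$. Since $\tr X=1$, this gives $\|X\|\le1+D\delta\|X\|$, and so $\|X\|\le2$. Thus $X\succeq-(\ve/D)I$, which implies the claim.
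\end{proof}

\begin{theorem}\label{t:rigid}
For every $d\in\N$ and $\ve\in(0,1)$ there are a test $T$ on $\C^d$ and a linear map $R$ from arrays to $\Herm_d$ such that
\begin{enumerate}[\rm (a)]
\item $R(q_\sigma)=\Delta_\ve(\sigma)$ for all $\sigma\in\Herm_d$;
\item $R(q)\succeq0$ and $\tr R(q)\ge1$ for all $q\in\NS(T)$.
\end{enumerate}
The test $T$ consists of an isometry followed by the Weyl test.
\end{theorem}

\begin{proof}
Assume first that $d=3^k$, and identify $\C^d$ with $\cH_k$. Take $V$ from Lemma \ref{l:net} and then $\tau\in\cH_r$ from Proposition \ref{p:positive}. Let $T$ be the map $\sigma\mapsto\sigma\otimes\tau\tau^*$ followed by the Weyl test on $\cH_{k+r}$. Put $X(q)=\tr_2Y(q)$, with $Y$ as in \eqref{e:Y}. Then $\tr X(q)=1$ for every box $q$, and $X(q_\sigma)=\sigma$ by Proposition \ref{p:quasi}(1).

Call an entry of the array \emph{forbidden} if it vanishes in $q_\sigma$ for every state $\sigma$. Let $Z(q)$ be the sum of the forbidden entries of $q$. Then $Z$ is linear, $Z\ge0$ on $\NS(T)$, and $Z(q_\sigma)=0$.

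Suppose that $q\in\NS(T)$ and $Z(q)=0$. We show that $Y(q)$ is $\tau$-admissible. By Proposition \ref{p:quasi}(1), every entry that violates \eqref{e:parity} is forbidden. So $q$ is consistent, and \eqref{e:born} gives $\tr(Y(q)\Pi_{L,a})\ge0$ for all $L$ and $a$. Next, let the range of $\Pi_{L,a}$ be orthogonal to $\cH_k\otimes\tau$. Applied to $q_\sigma$, the left side of \eqref{e:born} is $\tr((\sigma\otimes\tau\tau^*)\Pi_{L,a})=0$. Hence all entries on the right side are forbidden. Applying \eqref{e:born} to $q$ now gives $\tr(Y(q)\Pi_{L,a})=0$, as required. Proposition \ref{p:positive} and Lemma \ref{l:net} therefore show that
\begin{equation}\label{e:face}
q\in\NS(T),\ Z(q)=0\quad\Longrightarrow\quad\Delta_\ve(X(q))\succeq0.
\end{equation}

For a constant $K\ge0$ define
$$R(q)=\Delta_\ve(X(q))+K\,Z(q)\,I.$$
This map satisfies (a), and $\tr R(q)=1+dKZ(q)\ge1$ on $\NS(T)$. At a vertex of $\NS(T)$ with $Z=0$, we have $R\succeq0$ by \eqref{e:face}. At a vertex with $Z>0$, we have $R\succeq0$ once $K$ is large. There are finitely many vertices, so a single $K$ works for all of them. Then (b) follows by convexity.

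For general $d$, embed $\C^d$ in $\C^D$ with $D=3^k\ge d$, and let $P$ be the projection onto $\C^d$. The map
$$\Gamma(X)=PXP+\tr\big((I-P)X\big)P/d$$
from $\Herm_D$ to $\Herm_d$ is positive and trace preserving. It fixes $\Herm_d$ and sends $I/D$ to $P/d$. Restrict the test for dimension $D$ to $\C^d$, and replace $R$ by $\Gamma\circ R$.
\end{proof}

\section{Polynomial Bell inequalities}\label{sec:bell}

In this section we derive the consequences of Theorem \ref{t:rigid} for Bell inequalities. Given $\ve\in(0,1)$, let $T_m$ and $R_m$ be the test and the map from that theorem in dimension $d_m$. Put $\mathbf R=R_1\otimes\cdots\otimes R_N$. By property (a),
\begin{equation}\label{e:honest}
\mathbf R(p_\rho)=\rho_\ve:=(\Delta_\ve\otimes\cdots\otimes\Delta_\ve)(\rho)
\end{equation}
for every state $\rho$. Each factor $\Delta_\ve$ moves a state by at most $2\ve$ in trace norm, so $\|\rho_\ve-\rho\|_1\le2N\ve$.

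\subsection{From state inequalities to Bell inequalities}

\begin{theorem}\label{t:transfer}
Let $\cN$ be a network, and let $f$ be a nonconstant real polynomial on $\Herm_{d_1\cdots d_N}$ that is nonnegative on $\Sep(\cN)$. For every $\eta>0$ there are tests $T_1,\dots,T_N$ and a polynomial $F$ with $\deg F\le\deg f$ such that
\begin{enumerate}[\rm (1)]
\item $F\ge0$ on $\Loc(\cN)$;
\item $|F(p_\rho)-f(\rho)|\le\eta$ for every state $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
By uniform continuity, choose $\ve$ such that $|f(\rho_\ve)-f(\rho)|\le\eta$ for all states $\rho$. Boxes form a bounded set. So there is a ball that contains all states and the image of $\Loc(\cN)$ under $\mathbf R$. Let $C$ be a Lipschitz constant of $f$ on this ball with respect to $\|\cdot\|_1$, and set
$$F(p)=f(\mathbf R(p))+C\big(\tr\mathbf R(p)-1\big).$$
By \eqref{e:honest} we have $F(p_\rho)=f(\rho_\ve)$, which proves (2).

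Let $p$ be of the form \eqref{e:loc}. By Theorem \ref{t:rigid}(b), we can write $R_m(q_m)=t_m\sigma_m$, where $t_m\ge1$ and the state $\sigma_m$ are measurable functions of $\lambda_{(m)}$. Let $\sigma\in\Sep(\cN)$ be the state \eqref{e:sep} formed from the $\sigma_m$. Then
$$\mathbf R(p)-\sigma=\int(t_1\cdots t_N-1)\,\sigma_1\otimes\cdots\otimes\sigma_N\,d\mu\succeq0,$$
and so $\|\mathbf R(p)-\sigma\|_1=\tr\mathbf R(p)-1$. Hence $F(p)\ge f(\sigma)\ge0$. By continuity, $F\ge0$ on all of $\Loc(\cN)$.
\end{proof}

\begin{corollary}\label{c:gisin}
For a network $\cN$ and a state $\rho$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\rho\notin\Sep(\cN)$;
\item $p_\rho\notin\Loc(\cN)$ for some tests;
\item for some tests, $p_\rho$ violates a polynomial Bell inequality of degree at most $2$.
\end{enumerate}
If $\cN$ has a single source connected to all parties, then {\rm(i)} says that $\rho$ is not fully separable, and the inequality in {\rm(iii)} can be taken linear.
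\end{corollary}

\begin{proof}
(iii)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(i) is \eqref{e:easy}.

(i)$\Rightarrow$(iii) Let $\delta>0$ be the Hilbert-Schmidt distance from $\rho$ to $\Sep(\cN)$. Apply Theorem \ref{t:transfer} to $f(X)=\|X-\rho\|_2^2-\delta^2$ with $\eta<\delta^2$. For a single source, $\Sep(\cN)$ is convex and compact. We can then take for $f$ an affine function that is nonnegative on $\Sep(\cN)$ and negative at $\rho$, with $\eta<|f(\rho)|$.
\end{proof}

\begin{remark}\label{r:uniform}
Consider two parties and one source. The tests depend only on the dimensions and on $\ve$. They detect every state whose trace-norm distance from the separable states exceeds $4\ve$. Indeed, $\rho_\ve$ is then entangled, and any entanglement witness $H$ for $\rho_\ve$ gives the Bell inequality $\tr(H\,\mathbf R(p))\ge0$. The violation is strict, so it survives sufficiently small errors in the state, the channels and the measurements.

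Theorem \ref{t:A} also holds on separable Hilbert spaces of infinite dimension. Choose local truncation channels whose outputs converge to $\rho$ in trace norm. The separable states form a closed set, so some truncation of an entangled state is entangled, and that truncation can be included in the tests.
\end{remark}

\subsection{Steering and incompatible measurements}

Suppose now that only the second party broadcasts, while the first performs finitely many measurements $(M_{a|x})_a$. They prepare the \emph{assemblage}
$$\sigma_{a|x}=\tr_1\big((M_{a|x}\otimes I)\rho\big).$$
It is \emph{unsteerable} \cite{WJD} if $\sigma_{a|x}=\sum_\lambda\pi_\lambda\,p(a|x,\lambda)\,\sigma_\lambda$ for a probability vector $\pi$, conditional distributions $p$ and states $\sigma_\lambda$. A test on the second system gives the four-party behavior $(q_{\sigma_{a|x}})_{a,x}$. This behavior is \emph{one-sided broadcast local} if
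\begin{equation}\label{e:one}
q_{\sigma_{a|x}}=\sum_\lambda\pi_\lambda\,p(a|x,\lambda)\,q_\lambda\qquad\text{for all }a,x,
\end{equation}
with no-signalling boxes $q_\lambda$. In both definitions $p$ can be taken deterministic, so finite sums of a fixed length suffice.

\begin{corollary}\label{c:steer}
An assemblage is unsteerable if and only if its behavior is one-sided broadcast local for every test.
\end{corollary}

\begin{proof}
For the forward implication, take $q_\lambda=q_{\sigma_\lambda}$. Conversely, apply the map $R$ of Theorem \ref{t:rigid} to \eqref{e:one}:
$$\Delta_\ve(\sigma_{a|x})=\sum_\lambda\pi_\lambda\,p(a|x,\lambda)\,R(q_\lambda).$$
Summing over $a$ and taking traces gives $\sum_\lambda\pi_\lambda\tr R(q_\lambda)=1$. Hence $R(q_\lambda)$ is a state whenever $\pi_\lambda>0$, and $(\Delta_\ve(\sigma_{a|x}))_{a,x}$ is unsteerable. The unsteerable assemblages form a closed set, so we can let $\ve\to0$.
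\end{proof}

\begin{example}
Let $\rho_\alpha$ be the mixture of a maximally entangled two-qubit state, with weight $\alpha\in[0,1]$, and white noise. It is entangled exactly for $\alpha>1/3$. It is steerable for $\alpha>1/2$ \cite{WJD}, and unsteerable by all measurements for $\alpha\le1/2$ \cite{ZC,Ren}. Thus the thresholds for broadcast nonlocality with three receivers are exactly $1/3$ when both parties broadcast and $1/2$ when one does. For comparison, \cite{BHC} reaches $\alpha>0.559$ in the no-signalling model with one party broadcasting to two receivers.
\end{example}

\begin{example}
A finite family of measurements is incompatible exactly when it prepares a steerable assemblage from a maximally entangled state \cite{QVB,UMG}. By Corollary \ref{c:steer}, every incompatible family violates a one-sided broadcast Bell inequality. In the standard bipartite scenario this is false \cite{BV,HQB}.
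\end{example}

\subsection{Conversion of states}

We now let the competing model use a quantum state $\theta$ on $\bigotimes_m\C^{e_m}$ in addition to shared randomness. A \emph{device} for party $m$ is any linear map on $\Herm_{e_m}$ that sends states into $\NS(T_m)$. It need not have a quantum realization.

\begin{theorem}\label{t:convert}
For states $\theta$ and $\rho$ shared by $N$ parties, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\rho$ is a convex combination of operators $(\Lambda_1\otimes\cdots\otimes\Lambda_N)(\theta)$, where the $\Lambda_m$ are positive trace-preserving maps;
\item for all tests, $p_\rho$ is a convex combination of arrays $(D_1\otimes\cdots\otimes D_N)(\theta)$, where the $D_m$ are devices.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Take $D_m(\sigma)=q_{\Lambda_m(\sigma)}$.

(ii)$\Rightarrow$(i) We may assume that the marginals $\theta_m$ are invertible. Indeed, a positive trace-preserving map or a device defined on the support of $\theta_m$ extends to $\C^{e_m}$ by composition with a channel that fixes the operators on that support.

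Use the tests of Theorem \ref{t:rigid}, and write $p_\rho=\sum_i\pi_i\big(\bigotimes_mD_{m,i}\big)(\theta)$ with all $\pi_i>0$. Applying $\nu$ to every party other than $m$ gives
$$q_{\rho_m}=\sum_i\pi_iD_{m,i}(\theta_m),$$
where $\rho_m$ is the marginal of $\rho$. Put $\Lambda_{m,i}=R_m\circ D_{m,i}$. This map is positive, and $\tr\Lambda_{m,i}(\sigma)\ge1$ for every state $\sigma$. Since $\tr R_m(q_{\rho_m})=1$, equality holds at $\sigma=\theta_m$. Now $\theta_m$ lies in the relative interior of the set of states, so equality holds at all states. Thus $\Lambda_{m,i}$ is trace preserving. By \eqref{e:honest},
$$\rho_\ve=\sum_i\pi_i\Big(\bigotimes_m\Lambda_{m,i}\Big)(\theta).$$
The convex hull in (i) is compact, so we can let $\ve\to0$.
\end{proof}

Complete positivity cannot be required in (i), because a device may transpose its input. The same ambiguity appears in the quantum self-tests of \cite{SP}.

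\section{Full nonlocality in a tree network}\label{sec:tree}

In this section the broadcasting channels are replaced by bipartite sources. Consider the tree with two adjacent central parties $A$ and $B$, three leaves $A_1,A_2,A_3$ attached to $A$, and three leaves $B_1,B_2,B_3$ attached to $B$. Each of the seven edges is an independent source.

Deleting an edge splits the parties into two groups. We say that a correlation is \emph{classical along the edge} if it is a mixture of products of two no-signalling boxes, one for each group. This covers every model in which that source is classical and the other six are arbitrary no-signalling resources. A correlation that is not classical along any edge is therefore \emph{fully network nonlocal} in the sense of \cite{PGT}.

\begin{theorem}\label{t:tree}
Let the central source emit an entangled state $\rho$ on $\C^{d_1}\otimes\C^{d_2}$. There are finite-dimensional maximally entangled states for the other six sources, and local measurements, such that the resulting correlation is not classical along any edge.
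\end{theorem}

\begin{proof}
By Corollary \ref{c:gisin} and its proof, there are tests as in Theorem \ref{t:rigid} for which $p_\rho$ is not broadcast local. We describe the group of $A$; the group of $B$ is treated in the same way.

The party $A$ shares a maximally entangled state on $\cH_n\otimes\cH_n$ with each $A_j$. It applies the isometry of its test and performs the three Bell measurements that teleport the three shares to the leaves. Together these operations are one measurement, with output $(u_1,u_2,u_3)\in(\F^{2n})^3$. Given this output, $A_j$ holds the $j$th share conjugated by $W(u_j)$. On input $L_j$, it performs the measurement $(\ol\Pi_{L_j,a})_a$ and outputs the result $a_j'$. No correction is sent.

Each $\ol W(u)$ is a Weyl operator, and conjugation by $W(u_j)$ multiplies it by a character of $u$. So there is a linear functional $\varphi_{u_j}$ on $\F^{2n}$ with
$$W(u_j)^*\,\ol\Pi_{L,a}\,W(u_j)=\ol\Pi_{L,\,a+\varphi_{u_j}|_L}$$
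for all $L$ and $a$. Define a linear map $\Theta$ from boxes for $(A,A_1,A_2,A_3)$ to boxes for three receivers as follows: replace $a_j'$ by $a_j=a_j'+\varphi_{u_j}|_{L_j}$, and then discard the output of $A$. Applying $\Theta$ to both groups turns the network correlation into $p_\rho$.

The map $\Theta$ preserves no-signalling. Indeed, fixing the output of $A$ in a no-signalling box leaves a nonnegative multiple of a no-signalling box for the leaves. For this fixed output, each leaf's result is relabelled in a way that depends only on its own input. The outputs of $A$ are then summed over. Hence, if the network correlation were classical along the central edge, $p_\rho$ would be broadcast local, contrary to the choice of the tests.

To handle the other edges, add a maximally entangled pair of qubits to each of them. Give its two endpoints additional inputs on which they violate the CHSH inequality using that pair. The argument above still applies after restricting to the original inputs. If the correlation were classical along a leaf edge, then the marginal of its two endpoints would be Bell local, which contradicts the CHSH violation.
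\end{proof}

\begin{remark}
Three receivers are needed in our proof of Proposition \ref{p:quasi}(2), where a logical observable has to remain readable while any one input is changed. With two receivers this would require each of them alone to read every logical Weyl observable, which is impossible since these observables do not commute. A two-receiver version of Theorem \ref{t:A}, if true, would need a different argument. Our results also do not decide whether every entangled state has a tensor power that violates a standard bipartite Bell inequality.
\end{remark}

\end{document}
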